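\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=20mm,top=25mm,bottom=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the characterization of a hyperplane\\ in two-phase heat conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two media with different constant conductivities fill the Euclidean space and start at temperatures $0$ and $1$. Cavallina, Sakaguchi and Udagawa proved that a connected, uniformly $C^6$ interface which stays at a constant temperature is a hyperplane. We prove their theorem by inserting one explicit test function into the equation. The argument is local and needs no barriers. As an application, we remove the regularity assumption on the interface.
\end{abstract}

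\section{Introduction}

Let $N\ge2$, and let $\Omega$ be a domain in $\mathbb R^N$ whose boundary is nonempty and connected. Given two positive numbers $\sigma_s\ne\sigma_m$, define the conductivity $\sigma$ and the initial temperature $u_0$ by
\[
\sigma=\begin{cases}\sigma_s&\text{in }\Omega,\\ \sigma_m&\text{in }\mathbb R^N\setminus\Omega,\end{cases}
\qquad
u_0=\begin{cases}0&\text{in }\Omega,\\ 1&\text{in }\mathbb R^N\setminus\Omega.\end{cases}
\]
The temperature $u=u(x,t)$ is the bounded weak solution of
\begin{equation}\label{cauchy}
u_t=\operatorname{div}(\sigma\nabla u)\ \text{ in }\mathbb R^N\times(0,+\infty),\qquad u(\cdot,0)=u_0.
\end{equation}
If $\Omega=\{x_1>0\}$, then uniqueness and scaling show that $u$ depends only on $x_1/\sqrt t$. In that case there is a constant $k$ such that
\begin{equation}\label{const}
u=k\quad\text{on }\partial\Omega\times(0,+\infty).
\end{equation}
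Our aim is a short proof of the converse, which is due to Cavallina, Sakaguchi and Udagawa \cite[Theorem 1.1]{CSU}.

\begin{theorem}\label{main}
Assume that $\partial\Omega$ is of class $C^6$ and that the solution of \eqref{cauchy} satisfies \eqref{const} for some constant $k$. Then $\partial\Omega$ is a hyperplane (a straight line if $N=2$), and $k=\frac{\sqrt{\sigma_m}}{\sqrt{\sigma_s}+\sqrt{\sigma_m}}$.
\end{theorem}

In \cite{CSU} the interface is required to be \emph{uniformly} of class $C^6$. Sakaguchi \cite{S2} weakened this to uniformly $C^2$ by a blow-up argument, which reduces the problem to the case treated in \cite{CSU}. The condition $\sigma_s\ne\sigma_m$ cannot be dropped when $N\ge3$, as the helicoid shows (see \cite[subsection 5.1]{CSU}). Since our proof takes place near a single point of $\partial\Omega$, it also leads to the following statement, which to our knowledge is new.

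\begin{theorem}\label{rough}
Theorem \ref{main} holds without any regularity assumption on $\partial\Omega$, provided that $\mathbb R^N\setminus\Omega$ has positive measure.
\end{theorem}

\noindent
The proviso only excludes the trivial case $u\equiv0$.

The proof in \cite{CSU} takes the value of $k$ from a separate result on the initial behavior of $u$. It then traps the Laplace--Stieltjes transform of $u$ between the WKB barriers of \cite{CMS,S1} to show that $\partial\Omega$ is minimal. This comparison relies on Gaussian bounds, an auxiliary harmonic function and a maximum principle in unbounded domains. Finally, estimates for the minimal surface equation allow barriers of higher order, and an induction shows that each elementary symmetric function of the principal curvatures $\kappa_j$ vanishes.

We use an approximate solution as a \emph{test function} instead of as a barrier. It may then have compact support, and its error needs no sign: the error only has to be small in $L^1$, because $u$ is bounded. None of the tools just listed is needed for Theorem \ref{main}. Green's formula gives one expansion with three terms, and these yield in turn the value of $k$, the equality $\sum\kappa_j=0$ and the equality $\sum\kappa_j^2=0$. The last equality makes an induction unnecessary.

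The transform and the leading WKB amplitude are taken from \cite{CMS,CSU}. The three terms are counterparts of classical heat content coefficients \cite{BG}. Expansions of that kind were applied to one-phase overdetermined problems by Savo \cite{Sav} and by Bisterzo and Savo \cite{BSav}. Pairing a transformed temperature with a special solution that contains a large parameter is familiar from the enclosure method \cite{IK}.

Section \ref{prelim} contains the notation and the integration by parts. Theorem \ref{main} is proved in section \ref{proofmain}. Section \ref{proofrough}, which is not needed for Theorem \ref{main}, contains the proof of Theorem \ref{rough}.

\section{Preliminaries}\label{prelim}

We assume \eqref{const} from now on. Recall the basic properties of the weak solution: $0\le u\le1$, $u$ is continuous for $t>0$, and the local energy inequality gives $\int_0^t\!\int_B|\nabla u|^2\le C_B(1+t)$ for each ball $B$. Hence, for $\lambda>0$, the function
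\[
w(x)=w_\lambda(x)=\lambda\int_0^\infty e^{-\lambda t}u(x,t)\,dt
\]
is continuous and belongs to $H^1_{loc}(\mathbb R^N)$. It satisfies $0\le w\le1$, and $w=k$ on $\partial\Omega$. Testing \eqref{cauchy} with $\lambda e^{-\lambda t}\psi(x)$ gives
\begin{equation}\label{weak}
\int_{\mathbb R^N}\bigl\{\sigma\nabla w\cdot\nabla\psi+\lambda(w-u_0)\psi\bigr\}\,dx=0
\end{equation}
for every Lipschitz function $\psi$ with compact support.

Suppose that $\partial\Omega$ is of class $C^\ell$, $\ell\ge2$, near a point $p\in\partial\Omega$. This means that near $p$ the set $\Omega$ is the region on one side of a $C^\ell$ graph. Let $n$ be the inward unit normal, let $\kappa_1,\dots,\kappa_{N-1}$ be the principal curvatures with respect to $n$, and put $H=\sum_j\kappa_j$. Let $\delta$ be the \emph{signed} distance to $\partial\Omega$, positive in $\Omega$. For a small neighborhood $\Gamma$ of $p$ in $\partial\Omega$ and a small $\delta_0>0$, the pair $(z,r)$ is a $C^{\ell-1}$ coordinate system on
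\[
\mathcal N=\{z+rn(z):z\in\Gamma,\ |r|<\delta_0\}.
\]
In these coordinates $\delta=r$ and $dx=\prod_j(1-\kappa_jr)\,dr\,dS$. Moreover (see \cite[Lemmas 14.16 and 14.17]{GT}),
\begin{equation}\label{dist}
\delta\in C^\ell(\mathcal N),\qquad|\nabla\delta|=1,\qquad\Delta\delta=-\sum_{j=1}^{N-1}\frac{\kappa_j(z)}{1-\kappa_j(z)r}.
\end{equation}
For a function $f$ on $\mathcal N$ we write
\[
f'=\frac{\partial f}{\partial r}=\nabla\delta\cdot\nabla f\qquad\text{and}\qquad Tf=2f'+(\Delta\delta)f.
\]

To treat the two media together, we set, for $\varepsilon>0$ and $i=1,2,3$,
\[
h=\begin{cases}\ \ \varepsilon\sqrt{\sigma_s}&\text{in }\Omega,\\ -\varepsilon\sqrt{\sigma_m}&\text{in }\mathbb R^N\setminus\Omega,\end{cases}
\qquad
m_i=k\,(\sqrt{\sigma_s})^i+(1-k)(-\sqrt{\sigma_m})^i.
\]
Note that $\delta/h=|\delta|/(\varepsilon\sqrt\sigma)$, so $e^{-\delta/h}$ decays on both sides of $\Gamma$.

\begin{lemma}\label{green}
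For all $a,b\in C^2_c(\mathcal N)$ and $\varepsilon>0$,
\begin{equation}\label{key}
\left|\int_\Gamma\Bigl(-\frac{m_1}{\varepsilon}\,a+m_2\,a'+\varepsilon m_3\,b\Bigr)dS\right|\le\int_{\mathcal N}\sigma e^{-\delta/h}|R|\,dx,
\end{equation}
where $R=-h^{-1}Ta+(\Delta a-2b)-\delta\,Tb+h\,\Delta(b\delta)$.
\end{lemma}

\begin{proof}
In \eqref{weak} take $\lambda=\varepsilon^{-2}=\sigma/h^2$ and
\[
\psi=e^{-\delta/h}F,\qquad F=a+hb\delta.
\]
The function $\psi$ is $C^2$ up to $\Gamma$ from each side, and both of its boundary values equal $a$. Thus it is Lipschitz, with compact support. Since $|\nabla\delta|=1$ and $T(b\delta)=2b+\delta\,Tb$, on each side we have
\begin{equation}\label{psi}
\sigma\Delta\psi-\lambda\psi=\sigma e^{-\delta/h}\bigl(\Delta F-h^{-1}TF\bigr)=\sigma e^{-\delta/h}R,
\qquad
\psi'|_\Gamma=-\frac ah+a'+hb.
\end{equation}
On each side $\nabla w=\nabla(w-u_0)$. The boundary value of $w-u_0$ is $k$ from inside $\Omega$, where the outer normal is $-n$. It is $k-1$ from outside, where the outer normal is $n$. Green's formula therefore turns \eqref{weak} into
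\[
\int_\Gamma\bigl\{k\sigma_s\,\psi'_{\rm in}+(1-k)\sigma_m\,\psi'_{\rm out}\bigr\}\,dS
=\int_{\mathcal N\setminus\Gamma}(w-u_0)(\lambda\psi-\sigma\Delta\psi)\,dx.
\]
Now insert \eqref{psi} and use $|w-u_0|\le1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Fix $p\in\partial\Omega$, and take $\Gamma$ and $\mathcal N$ as above with $\ell=6$. We choose $a$ and $b$ so that the first two terms of $R$ vanish near $\Gamma$. Let $\varphi\in C^4_c(\Gamma)$ be arbitrary, let $\zeta\in C_c^\infty(-\delta_0,\delta_0)$ equal $1$ near $0$, and set
\[
a(z+rn(z))=\varphi(z)\,\zeta(r)\exp\Bigl(-\frac12\int_0^r\Delta\delta(z+\tau n(z))\,d\tau\Bigr),\qquad b=\frac12\Delta a.
\]
Since $\Delta\delta$ is of class $C^4$, we have $a\in C^4_c(\mathcal N)$ and $b\in C_c^2(\mathcal N)$. Also,
\begin{equation}\label{transport}
a=\varphi\ \text{ on }\Gamma,\qquad a'=-\tfrac12(\Delta\delta)\,a\ \text{ for small }|r|.
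\end{equation}
Thus the bounded function $Ta$ vanishes for small $|r|$, and in particular $|Ta|\le Cr^2$. It follows that $|R|\le C(\varepsilon^{-1}r^2+|r|+\varepsilon)$, with $C$ independent of $\varepsilon$. The substitution $r=\varepsilon s$ shows that the right-hand side of \eqref{key} is $O(\varepsilon^2)$. Hence
\begin{equation}\label{expansion}
-\frac{m_1}{\varepsilon}\int_\Gamma\varphi\,dS+m_2\int_\Gamma a'\,dS+\frac{\varepsilon m_3}2\int_\Gamma\Delta a\,dS=O(\varepsilon^2)\quad\text{as }\varepsilon\to0.
\end{equation}
Neither $a$ nor the numbers $m_i$ depend on $\varepsilon$. So each of the three terms on the left is zero, for every $\varphi$.

\subsection{Proving that $\partial\Omega$ is minimal}

The first term gives $m_1=0$. Consequently
\begin{equation}\label{moments}
k=\frac{\sqrt{\sigma_m}}{\sqrt{\sigma_s}+\sqrt{\sigma_m}},\qquad m_2=\sqrt{\sigma_s\sigma_m},\qquad m_3=\sqrt{\sigma_s\sigma_m}\,\bigl(\sqrt{\sigma_s}-\sqrt{\sigma_m}\bigr).
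\end{equation}
By \eqref{dist} and \eqref{transport}, $a'=\frac12H\varphi$ on $\Gamma$. The second term therefore gives $\int_\Gamma H\varphi\,dS=0$ for every $\varphi$, that is, $H=0$ on $\Gamma$.

\subsection{Proving that $\partial\Omega$ is flat}

On $\Gamma$, formula \eqref{dist} now gives $\Delta\delta=0$ and $(\Delta\delta)'=-\sum_j\kappa_j^2$. Let $\Delta_\Gamma$ be the Laplace--Beltrami operator of $\Gamma$. Computing $a''$ from \eqref{transport}, we find
\[
\Delta a=a''+(\Delta\delta)a'+\Delta_\Gamma\varphi=\frac12\,\varphi\sum_j\kappa_j^2+\Delta_\Gamma\varphi\quad\text{on }\Gamma.
\]
The integral of $\Delta_\Gamma\varphi$ is zero because $\varphi$ has compact support, and $m_3\ne0$ because $\sigma_s\ne\sigma_m$. So the third term of \eqref{expansion} gives
\[
\int_\Gamma\varphi\sum_j\kappa_j^2\,dS=0\quad\text{for every }\varphi.
\]
Hence all the $\kappa_j$ vanish on $\Gamma$, and $\partial\Omega$ coincides with a hyperplane near $p$.

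Since $p$ is arbitrary and $\partial\Omega$ is connected, $\partial\Omega$ is a relatively open subset of a single hyperplane. Being closed, it is the whole hyperplane. \qed

\section{Proof of Theorem \ref{rough}}\label{proofrough}

Except for its last paragraph, section \ref{proofmain} uses the regularity of $\partial\Omega$ only near $p$. We show that enough points have this regularity automatically.

\subsection{Proving that $C^2$ pieces of $\partial\Omega$ are flat}\label{c2}

Let $\partial\Omega$ be of class $C^2$ near $p$, and apply Lemma \ref{green} with $b=0$ and any $a\in C_c^2(\mathcal N)$. Since $Ta$ is continuous, the right-hand side of \eqref{key} tends to $(\sigma_s+\sigma_m)\int_\Gamma|Ta|\,dS$ as $\varepsilon\to0$. Hence $m_1=0$, so that \eqref{moments} holds, and
\[
m_2\left|\int_\Gamma a'\,dS\right|\le(\sigma_s+\sigma_m)\int_\Gamma|2a'-Ha|\,dS.
\]
Take $a=\varphi+\beta\delta$ with $\varphi,\beta\in C_c^\infty(\mathcal N)$. Then $a=\varphi$ and $a'=\varphi'+\beta$ on $\Gamma$. Letting $\beta\to\frac12H\varphi-\varphi'$ in $L^1(\Gamma)$, we obtain $\int_\Gamma H\varphi\,dS=0$. Thus $H=0$ on $\Gamma$. Every $C^2$ solution of the minimal surface equation is of class $C^\infty$ (see \cite[Lemma 17.16]{GT}). So section \ref{proofmain} applies, and $\partial\Omega$ is flat near $p$.

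\subsection{Proving that $\partial\Omega$ is of class $C^2$ around nearest points}\label{nearest}

Both media have positive measure, so the strong maximum principle gives $0<u<1$ for $t>0$. Hence $0<k<1$.

We shall use the following elementary fact. Let $D$ be open, let $c>0$, and let $f\in C^2(D)\cap C(\overline D)$ be bounded. Then
\begin{equation}\label{mp}
\Delta f-cf>0\text{ in }D\ \text{ and }\ f=0\text{ on }\partial D\quad\Longrightarrow\quad f<0\text{ in }D.
\end{equation}
Indeed, for $\eta>0$ the function $f-\eta(|x|^2+2N/c)$ cannot have a positive maximum. So $f\le0$, and an interior zero of $f$ would contradict the strict inequality.

Off $\partial\Omega$ we have $(\sigma\Delta-\lambda)(w_\lambda-k)=\lambda(k-u_0)$. By \eqref{mp}, $w_\lambda<k$ in $\Omega$ and $w_\lambda>k$ in $\mathbb R^N\setminus\overline\Omega$. Consider the Kirchhoff transform
\[
Z_\lambda=\sigma(w_\lambda-k)=\sigma_s\min\{w_\lambda-k,0\}+\sigma_m\max\{w_\lambda-k,0\},
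\]
which is used for a related problem in \cite{BSak}. It belongs to $H^1_{loc}(\mathbb R^N)$, and $\nabla Z_\lambda=\sigma\nabla w_\lambda$ almost everywhere (see \cite[Lemmas 7.6 and 7.7]{GT}). Thus \eqref{weak} says that $\Delta Z_\lambda=\lambda(w_\lambda-u_0)$ in $\mathbb R^N$. The right-hand side is bounded, so $Z_\lambda$ is of class $C^1$, and hence $w_\lambda$ is locally Lipschitz.

The discontinuous term $u_0$ cancels in the equation for $Z=Z_1-\frac12Z_2$, which reads $\Delta Z=w_1-w_2$. Therefore $Z\in C^2(\mathbb R^N)$. Moreover, $Z$ is bounded, $Z=0$ on $\partial\Omega$, and
\[
\sigma\Delta Z-2Z=\sigma(k-w_1).
\]
By \eqref{mp} again, $Z<0$ in $\Omega$ and $Z>0$ in $\mathbb R^N\setminus\overline\Omega$.

Now let $x_0\notin\partial\Omega$, and let $p$ be a point of $\partial\Omega$ nearest to $x_0$. Hopf's lemma in the ball with center $x_0$ and radius $|x_0-p|$ gives $\nabla Z(p)\ne0$. So the boundary of $\Omega=\{Z<0\}$ is of class $C^2$ near $p$. By subsection \ref{c2}, $k$ has the asserted value, and near $p$ the set $\Omega$ coincides with an open half-space. The boundary $P$ of this half-space is the hyperplane through $p$ orthogonal to $x_0-p$.

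\subsection{Proving that $\Omega$ is a half-space}

Put $\rho(x)=\operatorname{dist}(x,\partial\Omega)$, and let $x_0,p,P$ be as in subsection \ref{nearest}. For $x$ near $x_0$, the projection of $x$ onto $P$ lies in $\partial\Omega$. Hence $\rho(x)\le\operatorname{dist}(x,P)$, with equality at $x_0$. So at every point off $\partial\Omega$, the continuous function $\rho$ is locally touched from above by an affine function. It follows that $\rho$ is concave on every segment that misses $\partial\Omega$.

Let $D$ be a component of $\mathbb R^N\setminus\partial\Omega$. The pairs $(x,y)$ with $[x,y]\subset D$ form a nonempty open subset of $D\times D$. This subset is also closed, since $\rho\ge\min\{\rho(x),\rho(y)\}$ on each such segment. Thus every component is convex, and in particular so is $\Omega$.

Finally, take $x_0\in\Omega$, with $p$ and $P$ as above. By convexity, $\Omega$ lies on one side of $P$. The open half-space $E$ on the other side lies in another component $D$. This component is convex and coincides with $E$ near $p$, so $D=E$. Hence $P=\partial D\subset\partial\Omega$. An open convex set whose boundary contains a hyperplane is a half-space or a slab. Since $\partial\Omega$ is connected, $\Omega$ is a half-space. \qed

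\end{document}
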